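\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}

\title{Uniform Convergence of Regularized Adaptive Importance Sampling:
a Short Proof without Tail Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized adaptive importance sampling learns a target density with a
kernel estimate in which the importance weights are raised to a power.
Korba and Portier showed that this estimate converges uniformly, almost
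surely, when the power tends to one. Their argument combines Freedman's
inequality, a uniform version of it on large balls, and a separate analysis
outside those balls. This paper gives a short self-contained proof that uses
none of these. An elementary recursion bounds the expected volume of the set
where the stochastic error is large, and a Lipschitz function cannot be large
at one point without being large on a ball. The whole space is treated at
once, so the tail conditions on the target and on the kernel can be dropped.
\end{abstract}

\section{Introduction}

Integrals with respect to a density $f$ must often be computed when samples
from $f$ are not available. Adaptive importance sampling (AIS) draws the
points from a sequence of proposals $(q_k)_{k\ge0}$, called the
\textit{policy}, and corrects for the mismatch with importance weights. Each
proposal is built from the weighted points drawn so far, and a basic question
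is whether this feedback loop ends up learning $f$.

Korba and Portier \cite{KP} answered this question for their Safe and
Regularized Adaptive Importance Sampling (SRAIS) algorithm. Its proposals mix
a kernel estimate $f_k$ with a fixed safe density, as in \cite{DP}, and its
weights are raised to powers $\eta_k\to1$. Their main theorem is the almost
sure uniform convergence of $f_n$ to $f$. It is obtained first on balls of
polynomial radius \cite[Proposition~3]{KP} and then, under two further tail
conditions, on $\R^d$ \cite[Proposition~4]{KP}.

We give a proof that (i) yields both statements in one step, with the
conclusion of the second under the hypotheses of the first, and (ii) quotes
no concentration inequality. The bias is handled as in \cite{KP}. The
simplification concerns the stochastic error, which takes up most of the
original proof. Here it requires one short lemma, Markov's inequality and the
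Borel--Cantelli lemma.

Section~\ref{sec:moti} explains the idea and states the lemma.
Section~\ref{sec:srais} recalls the algorithm and states the convergence
result, and Section~\ref{sec:related} compares the argument with earlier
ones. Complete proofs are in the Appendix.

Throughout, $\int g$ is a Lebesgue integral over $\R^d$,
$\|g\|_\infty=\sup_{x\in\R^d}|g(x)|$, and $\star$ denotes convolution.

\section{Motivation}\label{sec:moti}

At each point $x$, the stochastic error $M_n(x)$ of an adaptive kernel
estimate is an average of martingale increments. A Bernstein-type bound on
$\PP(|M_n(x)|\ge\eps)$ is exponentially small, but it does not decay in $x$,
so it cannot be summed over a net of $\R^d$. Chebyshev's bound is integrable
in $x$, because the estimate has finite mass, but it is not exponentially
small.

The function $s\mapsto\cosh s-1$ is quadratic near zero and exponential at
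infinity. Using it in Markov's inequality gives both properties.

\begin{lemma}\label{lem:level}
Let $(\F_k)_{k\ge0}$ be a filtration and $\mu$ a $\sigma$-finite Borel
measure on $\R^d$. For $k=1,\dots,n$, let $\xi_k(x)$ be $\F_k$-measurable and
let $m_k(x)=\E[\xi_k(x)\mid\F_{k-1}]$, both being jointly measurable in
$(\omega,x)$. Suppose that, for some constants $b,B>0$,
\[
0\le\xi_k\le b,\qquad 0\le m_k\le B,\qquad \int m_k\rmd\mu\le B .
\]
Then, for all $\eps\in(0,B]$,
\[
\E\,\mu\Big\{x:\ \Big|\frac1n\sum_{k=1}^n\big(\xi_k(x)-m_k(x)\big)\Big|
\ge\eps\Big\}\ \le\ \frac{1}{\sinh\big(n\eps^2/(4bB)\big)} .
\]
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. When $\mu$ is a Dirac mass, the
lemma is an ordinary Bernstein-type inequality. When $\mu$ is the Lebesgue
measure, it says that the set $\{|M_n|\ge\eps\}$ has an exponentially small
expected volume, wherever that set may lie. This suffices to control the
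supremum: if $M_n$ is $n^2$-Lipschitz and $\|M_n\|_\infty>2\eps$, the same
set contains a ball of radius $\eps/n^2$, whose volume is only polynomially
small.

\section{Safe and Regularized Adaptive Importance Sampling}\label{sec:srais}

\subsection{The scheme}

The target $f$, the safe density $q_0$ and the kernel $K$ are probability
densities on $\R^d$, and $K_h=h^{-d}K(\cdot/h)$. The mixture weights
$(\lambda_k)_{k\ge1}$, the bandwidths $(h_k)_{k\ge1}$ and the powers
$(\eta_k)_{k\ge1}$ are deterministic, and we put $\lambda_0=1$. Let
$\F_n=\sigma(X_1,\dots,X_n)$, with $\F_0$ trivial. Step $n\ge1$ of the
algorithm of \cite{KP} reads:
\begin{enumerate}[label=(\roman*)]
\item Given $\F_{n-1}$, draw $X_n\sim q_{n-1}$ and set
$W_n=f(X_n)/q_{n-1}(X_n)$.
\item Form $f_n=N_n/D_n$, where
\[
N_n(x)=\frac1n\sum_{k=1}^nW_k^{\eta_k}K_{h_n}(x-X_k),\qquad
D_n=\frac1n\sum_{k=1}^nW_k^{\eta_k}.
\]
\item Set $q_n=(1-\lambda_n)f_n+\lambda_nq_0$.
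\end{enumerate}
For definiteness, $0/0=0$ in (i), and $f_n=q_0$ as long as $D_n=0$.

\subsection{Uniform convergence of the scheme}

Define
\[
\tilde f_k=f^{\eta_k}q_{k-1}^{1-\eta_k},\qquad
\bar f_n=\frac1n\sum_{k=1}^n\tilde f_k,\qquad
M_n=N_n-\bar f_n\star K_{h_n}.
\]
The function $\tilde f_k$ is the unnormalized mirror descent update of
$q_{k-1}$. Following \cite{KP}, we view $N_n-f$ as the sum of the stochastic
error $M_n$ and the bias $\bar f_n\star K_{h_n}-f$. We work under four
assumptions.

\begin{enumerate}[label=($\mathbf{A}_{\arabic*}$),leftmargin=0.5in]
\item\label{A1}
\begin{enumerate}[label=(\roman*),leftmargin=0.25in]
\item $(\lambda_k)_{k\ge1}$ is nonincreasing, with values in $(0,1]$.
\item $(h_k)_{k\ge1}$ is positive and nonincreasing, $h_k\to0$, and
$k\lambda_kh_k^d/\log k\to\infty$.
\item $(\eta_k)_{k\ge1}$ has values in $(0,1]$, $\eta_k\to1$,
$(1-\eta_k)\log h_k\to0$ and $(1-\eta_k)\log\lambda_{k-1}\to0$.
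\end{enumerate}
\item\label{A2} $q_0$ is bounded, and $q_0\ge cf$ for some $c>0$.
\item\label{A3} $f$ is bounded and uniformly continuous.
\item\label{A4} $K$ is bounded and $L$-Lipschitz.
\end{enumerate}

Each is implied by the assumption with the same number in \cite{KP}. That
paper also requires that $\lambda_k\to0$, that $f$ be Lipschitz, and that $K$
and $K^{1/2}$ satisfy moment conditions. The following result is proved in
Appendix~\ref{app:prop}.

\begin{prop}\label{prop:main}
Under \ref{A1}--\ref{A4}, with probability one,
\[
\sup_{x\in\R^d}|f_n(x)-f(x)|\to0\qquad\text{as }n\to\infty .
\]
\end{prop}

This contains Propositions~3 and~4 of \cite{KP}. The latter assumes in
addition that
\begin{equation}\label{eq:tails}
c(1+\|x\|^\delta)f(x)\le q_0(x)\qquad\text{and}\qquad
K(x)\le C_K(1+\|x\|)^{-r_K}
\end{equation}
for some positive constants, and neither condition is needed here. In
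particular, the target need not have any finite moment of positive order.

\begin{rem}\label{rem:bounded}
In \cite{KP}, the first condition in \eqref{eq:tails} is introduced as a
strengthening of \ref{A2}, which is therefore not listed in Proposition~4
there. The boundedness of $q_0$ is still used in its proof, and must be read
as part of its statement. Appendix~\ref{app:example} shows that the
conclusion can fail without it.
\end{rem}

\section{Related work}\label{sec:related}

\textbf{The original proof \cite{KP}.}
The decomposition of $N_n-f$, the bound on the weights and the two-sided
estimate of $\tilde f_k$ are due to Korba and Portier, and are derived again
in Appendix~\ref{app:bias}. Their stochastic analysis has three parts.
Freedman's inequality \cite{Freedman} controls $D_n$. A uniform version of it,
quoted from \cite{DP} and involving the covering number of a ball, controls
$M_n$ on $\{\|x\|\le n^r\}$. Outside that ball, the particles are split into
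near and far ones, which calls for \eqref{eq:tails}, a third martingale and
another use of Freedman's inequality.\footnote{In the arXiv version, this last
part bounds $\int_{\|x\|>A}\tilde f_k$ from above by
$(c\lambda_{k-1})^{1-\eta_k}\int_{\|x\|>A}f$, whereas
$q_{k-1}\ge c\lambda_{k-1}f$ gives the opposite inequality. The present proof
needs no such estimate.} Lemma~\ref{lem:level} replaces the first two parts,
including the quoted inequalities, and the third part disappears.

\textbf{Other nonparametric and mirror descent schemes.}
Delyon and Portier \cite{DP} treat $\eta_k=1$. Under smoothness and tail
conditions they obtain rates and central limit theorems, which we do not
address. Bianchi, Delyon, Portier and Priser \cite{BDPP} study a recursive
variant with a fixed power $\eta\in(0,1)$, a regime outside \ref{A1}. They
prove uniform convergence on compact sets, under tail conditions on $f$ and
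$K$. Both works rely on Freedman-type inequalities. Cherradi et al.\
\cite{EM2C} combine mirror descent with Markov kernels and prove contraction
for the idealized updates. We are not aware of an earlier alternative proof of
the theorem of \cite{KP}.

\textbf{Suprema through exponential moments.}
Both devices behind our argument are classical. Bounding the supremum of a
regular random function by integrating its exponential moment in space is the
method of Salem and Zygmund \cite{SZ} for random trigonometric polynomials.
One-step bounds on the hyperbolic cosine of a martingale are used by Pinelis
\cite[proof of Theorem~3.2]{Pinelis}. Our contribution is to combine them on a
space of infinite measure, by subtracting $1$ from the hyperbolic cosine and
using that the conditional variance is both bounded and integrable in $x$. For
independent and identically distributed data, it is well known that uniform
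convergence on $\R^d$ requires no tail condition on $f$; see for instance
\cite{GG}.

\section{Conclusion}

The uniform convergence of SRAIS follows from a bound on the volume of the
level sets of its stochastic error. Since the bound does not depend on where
those sets lie, there is no need to cover a ball or to locate the particles.
Lemma~\ref{lem:level} does not refer to the form of the policy, so it may also
be of use for other adaptive kernel estimates.

\appendix

\section{Proof of Lemma~\ref{lem:level}}\label{app:lemma}

Put $\theta=\eps/(2bB)$, $Y_k=\theta(\xi_k-m_k)$ and $S_k=Y_1+\dots+Y_k$, with
$S_0=0$. For each $x$, the $Y_k(x)$ are martingale increments with
$|Y_k|\le\theta b\le1$ and, since $\xi_k^2\le b\xi_k$,
\[
\E[Y_k^2\mid\F_{k-1}]\le V_k:=\theta^2b\,m_k .
\]
By assumption, $V_k\le v$ and $\int V_k\rmd\mu\le v$, where $v=\theta^2bB$.

For $|y|\le1$ we have $e^{\pm y}\le1\pm y+y^2$, hence
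$\cosh(s+y)\le(1+y^2)\cosh s+y\sinh s$ for all $s\in\R$. Therefore
\begin{align*}
\E[\cosh S_k-1\mid\F_{k-1}]
&\le(1+V_k)\cosh S_{k-1}-1\\
&\le(1+v)(\cosh S_{k-1}-1)+V_k .
\end{align*}
Let $I_k=\E\int(\cosh S_k-1)\rmd\mu$. By Tonelli's theorem,
$I_k\le(1+v)I_{k-1}+v$. As $I_0=0$, it follows that
\[
I_n\le(1+v)^n-1\le e^{t}-1\le2\sinh t,\qquad
t:=nv=\frac{n\eps^2}{4bB}.
\]
The set in the statement is $\{x:|S_n(x)|\ge n\theta\eps\}$, and
$n\theta\eps=2t$. On this set, $\cosh S_n-1\ge\cosh2t-1=2\sinh^2t$. Its
expected measure is thus at most $I_n/(2\sinh^2t)\le1/\sinh t$. \qed

\section{Proof of Proposition~\ref{prop:main}}\label{app:prop}

Since $f_n=N_n/D_n$ and $f$ is bounded, it suffices to show that $D_n\to1$ and
$\|N_n-f\|_\infty\to0$ almost surely.

\subsection{Deterministic bounds}\label{app:bias}

Let $C=\max(\|K\|_\infty,h_1^d\|q_0\|_\infty)$. The definition of the policy,
\ref{A2} and the monotonicity of $(h_k)$ give, for all $k\ge1$,
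\begin{equation}\label{eq:q}
c\lambda_{k-1}f\le q_{k-1}\le Ch_k^{-d}.
\end{equation}
Integrating $q_0\ge cf$ shows that $c\le1$. Hence, for $k\le n$,
\begin{equation}\label{eq:w}
W_k^{\eta_k}\le\max(1,W_k)\le1/(c\lambda_n).
\end{equation}
By \ref{A1}(iii), the numbers $a_k=(c\lambda_{k-1})^{1-\eta_k}$ and
$A_k=(Ch_k^{-d})^{1-\eta_k}$ tend to $1$. From \eqref{eq:q} and the inequality
$u^\eta w^{1-\eta}\le\eta u+(1-\eta)w$ for $u,w\ge0$, we get
\[
a_kf\le\tilde f_k\le A_kf^{\eta_k}\le A_k(f+1-\eta_k),
\qquad a_k\le\int\tilde f_k\le1 .
\]
As $f$ is bounded, $\|\tilde f_k-f\|_\infty\to0$, and there is a deterministic
$B\ge1$ such that $\tilde f_k\le B$ for all $k$. By Ces\`aro's lemma,
$\int\bar f_n\to1$ and $\|\bar f_n-f\|_\infty\to0$. Then, by \ref{A3} and
dominated convergence,
\[
\|\bar f_n\star K_{h_n}-f\|_\infty\le\|\bar f_n-f\|_\infty
+\int\|f(\cdot-h_nu)-f\|_\infty K(u)\rmd u\to0 .
\]
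It remains to prove that $D_n-\int\bar f_n\to0$ and $\|M_n\|_\infty\to0$
almost surely.

\subsection{End of the proof}

Fix $\eps\in(0,1]$. Since $X_k\sim q_{k-1}$ given $\F_{k-1}$, and $f=0$
wherever $q_{k-1}=0$, every bounded measurable $g$ satisfies
\[
\E[W_k^{\eta_k}g(X_k)\mid\F_{k-1}]=\int\tilde f_k\,g .
\]

\textbf{The denominator.}
Apply Lemma~\ref{lem:level} with $\mu$ a Dirac mass and $\xi_k=W_k^{\eta_k}$.
Here $m_k=\int\tilde f_k\le1\le B$, and \eqref{eq:w} allows
$b=1/(c\lambda_n)$. This gives
\begin{equation}\label{eq:D}
\PP\Big(\Big|D_n-\int\bar f_n\Big|\ge\eps\Big)
\le\frac1{\sinh\big(c\eps^2n\lambda_n/(4B)\big)} .
\end{equation}

\textbf{The numerator.}
Apply Lemma~\ref{lem:level} with $\mu=\Leb$ and
$\xi_k(x)=W_k^{\eta_k}K_{h_n}(x-X_k)$. Here $m_k=\tilde f_k\star K_{h_n}\le B$
and $\int m_k=\int\tilde f_k\le B$, and \eqref{eq:w} allows
$b=\|K\|_\infty/(c\lambda_nh_n^d)$. With $\gamma=c/(4B\|K\|_\infty)$, we obtain
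\[
\E\Leb\{|M_n|\ge\eps\}\le\frac1{\sinh(\gamma\eps^2n\lambda_nh_n^d)} .
\]
The kernel $K_{h_n}$ is $Lh_n^{-d-1}$-Lipschitz. By \eqref{eq:w} and
$\int\bar f_n\le1$, the function $M_n$ is therefore Lipschitz with constant
$2L/(c\lambda_nh_n^{d+1})$. This constant is at most $n^2$ for all $n$ beyond
some deterministic $n_0$, because $\lambda_nh_n^{d+1}\ge(\lambda_nh_n^d)^2$
once $h_n\le1$, and $n\lambda_nh_n^d\to\infty$.

If $n\ge n_0$ and $\|M_n\|_\infty>2\eps$, the set $\{|M_n|\ge\eps\}$ thus
contains a ball of radius $\eps/n^2$. Writing $\kappa_d$ for the volume of the
unit ball, Markov's inequality yields
\begin{equation}\label{eq:M}
\PP\big(\|M_n\|_\infty>2\eps\big)
\le\frac{n^{2d}}{\kappa_d\,\eps^d\,\sinh(\gamma\eps^2n\lambda_nh_n^d)},
\qquad n\ge n_0 .
\end{equation}

By \ref{A1}(ii), both $n\lambda_nh_n^d/\log n$ and $n\lambda_n/\log n$ tend to
infinity. The bounds \eqref{eq:D} and \eqref{eq:M} are therefore summable in
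$n$. The Borel--Cantelli lemma, applied with
$\eps=1,\frac12,\frac13,\dots$, completes the proof. \qed

\begin{rem}
The rate obtained in \cite{KP} for $M_n$ on balls also holds on $\R^d$. Since
$n_0$ does not depend on $\eps$, we may take
$\eps=R\sqrt{\log n/(n\lambda_nh_n^d)}$ in \eqref{eq:M}, which lies in
$[1/n,1]$ for large $n$. The bound becomes $O(n^{3d-\gamma R^2})$ and is
summable for a large enough constant $R$. Hence
$\|M_n\|_\infty=O\big(\sqrt{\log n/(n\lambda_nh_n^d)}\big)$ almost surely.
\end{rem}

\section{An example for Remark~\ref{rem:bounded}}\label{app:example}

This section plays no role in the proof above. Let $d=1$ and
$f(x)=K(x)=(1-|x|)_+$. Let $q_0(x)=|x|^{-1/2}/4$ for $0<|x|\le1$, with
$q_0(0)=1$ and $q_0=0$ elsewhere. Put $n_1=2$, $n_{j+1}=2^{n_j^2}$ and
\[
h_k=\lambda_k=n_j^{-1/4},\qquad\eta_k=1-1/n_j
\qquad\text{for }n_j\le k<n_{j+1},
\]
with the same values for $k=1$ as for $k=2$. Since
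$k\lambda_kh_k\ge\sqrt k$ for $k\ge2$, and \eqref{eq:tails} holds with $c=1/4$
and $\delta=1$, all the assumptions of \cite{KP} are met except the
boundedness of $q_0$.

Take $n=n_{j+1}$. For $n_j\le k<n$ and $0<|y|\le h_n$, the bounds
$f(y)\ge1/2$ and $q_{k-1}\ge\lambda_kq_0$ give
\[
\tilde f_k(y)\ge\tfrac12\big(4n_j^{1/4}\big)^{-1/n_j}\,2^{n_j/8}.
\]
At least $n/2$ indices $k$ are concerned, so
$(\bar f_n\star K_{h_n})(0)\to\infty$ as $j\to\infty$. On the other hand,
\eqref{eq:w} and $\int\tilde f_k\le1$ remain valid. Thus $\E D_n\le1$ and, by
orthogonality of martingale increments,
$\E M_n(0)^2\le n^{-1}\big(4/(\lambda_nh_n)\big)^2=16$. It follows that
$f_n(0)\to\infty$ in probability along the subsequence $(n_j)$.

\end{document}
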